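# A one-collision inequality for the Fisher information, and a short proof of the uniform bounds for the Boltzmann and Landau equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alonso, Bagland and Lods proved that the Fisher information stays bounded along the homogeneous Boltzmann and Landau equations with hard potentials. We give a short proof of both theorems, with the optimal constant and weaker hypotheses. It rests on one static inequality: if two independent particles with the same law collide with odds proportional to $|v-v_*|^\gamma$, the Fisher information does not increase. This follows from three applications of Cauchy–Schwarz and the bound $|\sin m\theta|\le |m|\,|\sin\theta|$. Iterating it gives the two theorems.

## 1. Introduction

Throughout, $d\ge3$ and $S$ is the unit sphere of $\mathbb R^d$. We write $\langle v\rangle=(1+|v|^2)^{1/2}$, and $\|f\|_s=\int\langle v\rangle^s|f|\,dv$ for the norm of $L^1_s$. The Fisher information of $0\le f\in L^1$ is
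$$I(f)=4\int|\nabla\sqrt f|^2\,dv\in[0,\infty].$$
It is lower semicontinuous on $L^1$. For $f\in W^{1,1}$ it equals $\int|\nabla f|^2/f$, with $0/0=0$.

For two velocities $v,v_*$ and $\sigma\in S$, put
$$z=v+v_*,\qquad r=|v-v_*|,\qquad k=\frac{v-v_*}{r},\qquad v'=\frac{z+r\sigma}2,\qquad v'_*=\frac{z-r\sigma}2 .$$
A prime thus means that $k$ is replaced by $\sigma$. As usual, $f_*=f(v_*)$, $f'=f(v')$ and $f'_*=f(v'_*)$. We also set $\Pi=\mathrm{Id}-k\otimes k$.

Let $0<\gamma\le1$, and let $b\ge0$ be integrable on $S$. The Boltzmann equation is
$$\partial_tf=Q(f),\qquad Q(f)=\iint r^\gamma\, b(k\cdot\sigma)\,(f'f'_*-ff_*)\,d\sigma\,dv_*. \tag{B}$$
A *solution* with datum $0\le f_0\in L^1_2$ is a nonnegative $f\in C([0,\infty);L^1)$ that conserves mass, momentum and energy and satisfies $f(t)=f_0+\int_0^tQ(f)$. Such a solution is unique ([MW]; [LM, Theorem 1.5] for general $d$ and $b$). This uniqueness, which the statement in [ABL] presupposes, is the only result from kinetic theory that we use.

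A *weak solution* of the Landau equation satisfies, for all $\varphi\in C_c^\infty$ and $t\ge0$,
$$\int f(t)\varphi=\int f_0\varphi+\int_0^t\!\!\iint ff_*\,L\varphi,\qquad L\varphi=r^\gamma\big[r^2\,\Pi:\nabla^2\varphi(v)-2(d-1)\,r\,k\cdot\nabla\varphi(v)\big]. \tag{L}$$

**Theorem 1.** *Let $0<\gamma\le1$, $0\le f_0\in L^1_2$ and $I(f_0)<\infty$.*

*(a) Along the solution of (B), $I(f(t))$ is nonincreasing. In particular, $\sup_{t\ge0}I(f(t))=I(f_0)$.*

*(b) If $f_0\in L^1_s$ for some $s>2+\gamma$, then (L) has a nonnegative solution $f\in C([0,\infty);L^1_{2+\gamma})$ that conserves mass, momentum and energy and satisfies $\sup_{t\ge0}I(f(t))=I(f_0)$.*

### Previous results

Alonso, Bagland and Lods [ABL, Theorems 1.1 and 1.2] proved $\sup_tI(f(t))\le C(f_0)$ for both equations. For (B), they also assume $b\in L^2(S)$, zero momentum, and $f_0\in L^1_\eta\cap L^2_\mu\cap H_\nu^{(5-d)^+/2}$ with large weights. For (L), they also assume a weighted entropy bound. Theorem 1 contains both of their results. Their proofs use pointwise lower bounds, the smoothing property of the gain term, propagation of Sobolev norms and parabolic regularity.

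Monotonicity was proved by McKean [McK] for Kac's model, and by Toscani [T] and Villani [V1] for $\gamma=0$. Guillen and Silvestre [GS] proved it for the Landau equation. Imbert, Silvestre and Villani [ISV] proved it for smooth solutions of the Boltzmann equation with a large class of kernels; see also [V3]. Their class includes every $b$ when $\gamma^2\le4(d-2)$. Their proof, concisely presented in [Im], is the simplest earlier route to the bound for (B) that I know. It has four steps:

1. Lift to $f\otimes f$ and compute the time derivatives of the three polar components of $I$.
2. Identify the angular derivative with an iterated carré du champ $\Gamma^2$ of $\log(f\otimes f)$, and bound it from below.
3. Prove a nonlocal Poincaré inequality by diagonalising the collision operator in spherical harmonics.
4. Compare the eigenvalues by an inequality for all even Legendre polynomials ([ISV, Proposition 7.6]; see also [CHZ]).

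Since (B) does not smooth its data, nonsmooth solutions need a further approximation argument. One is carried out for soft potentials in [LPZ], with [ISV] as an input.

### What is new

Monotonicity itself is therefore known. The contribution here is a simpler proof, based on the following finite-step inequality.

Fix any probability law for an angle $\theta\in[0,\pi]$. Given $k$, let
$$\sigma=\cos\theta\,k+\sin\theta\,n,$$
where $n$ is uniform on the unit sphere of $k^\perp$ and independent of $\theta$. Write $E$ for the mean over $(\theta,n)$. For $\tau>0$ and a probability density $f$, define
$$p=\frac{\tau r^\gamma}{1+\tau r^\gamma},\qquad q=1-p,\qquad Tf(v)=\int\big(q\,ff_*+p\,E[f'f'_*]\big)\,dv_* .$$
Thus $Tf$ is the law of one of two independent particles of law $f$, after they collide with probability $p$.

**Theorem 2.** *If $\gamma^2\le4(d-2)$, then $I(Tf)\le I(f)$ for every probability density $f$, every $\tau>0$ and every law of $\theta$.*

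For $\gamma=0$ this follows from [V1]. For $\gamma\ne0$ it is, to my knowledge, new.

Steps 1 and 2 above are replaced by three uses of one Cauchy–Schwarz inequality, in the manner of Blachman's proof of Stam's inequality [Bl]. The factorisation (6) below is what makes this work when $p$ depends on $r$. Steps 3 and 4 are replaced by a few lines on great circles, which give the same constant. We never differentiate $I$ in time, so we need no smoothness or strict positivity of solutions. The same inequality also gives the Landau case.

The geometric framework is inherited. The two-particle polar coordinates, and the idea of paying for a radial error with an angular gain, come from [GS] and [ISV]. Lemma 3(i) is Villani's gradient formula [V1]. The statements of Lemma 3(ii) and (iii) are in [ISV]. All three are proved below. We do not recover the results of [GS, ISV] for $\gamma^2>4(d-2)$.

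## 2. Averages on the sphere

In this section $\nabla$ is the gradient on $S$, and $dk$ is the uniform probability on $S$. If $k$ is uniform, then $(k,n)$ has the unique $O(d)$-invariant law on orthonormal pairs. Given $\theta$, the pair $(k,\sigma)$ has the unique invariant law on pairs at angle $\theta$. Hence
$$(k,\sigma)\ \text{ and }\ (\sigma,k)\ \text{ have the same law.} \tag{1}$$
Note also that $En=0$ and $E[n\otimes n]=\Pi/(d-1)$. Put
$$\lambda=\frac{E\sin^2\theta}{d-1}.$$

**Lemma 3.** *Let $g:S\to\mathbb R$ be smooth, and set $Y=(k\cdot\sigma)\nabla g(\sigma)-(k\cdot\nabla g(\sigma))\,\sigma$. Then:*

*(i) $\ \frac12\nabla_k E[g(\sigma)^2]=E[g(\sigma)Y]$;*

*(ii) $\ \int E|Y|^2\,dk=\big(1-(d-2)\lambda\big)\int|\nabla g|^2\,dk$;*

*(iii) if $g$ is even, $\ \int E\big(g(\sigma)-g(k)\big)^2\,dk\le\lambda\int|\nabla g|^2\,dk$.*

*Proof.* (i) For $e\perp k$, let $\Omega$ be the skew map $x\mapsto(k\cdot x)e-(e\cdot x)k$, so that $\Omega k=e$. The value of the function $E[g(\sigma)^2]$ at the point $\exp(t\Omega)k$ is $E[g(\exp(t\Omega)\sigma)^2]$. Its derivative at $t=0$ is
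$$2E[g(\sigma)\nabla g(\sigma)\cdot\Omega\sigma]=2\,e\cdot E[g(\sigma)Y].$$
Since $Y\perp k$, this proves (i).

(ii) Since $\nabla g(\sigma)\perp\sigma$, we have $|Y|^2=\cos^2\theta\,|\nabla g(\sigma)|^2+(k\cdot\nabla g(\sigma))^2$. By (1), under the integral we may replace this by
$$\cos^2\theta\,|\nabla g(k)|^2+\sin^2\theta\,(n\cdot\nabla g(k))^2.$$
Its mean is $\big(1-(d-1)\lambda+\lambda\big)|\nabla g(k)|^2$.

(iii) Let $k_t=\cos t\,k+\sin t\,n$ and $n_t=-\sin t\,k+\cos t\,n$. As $g$ is even, $t\mapsto g(k_t)$ has only the Fourier modes $e^{2imt}$, $m\in\mathbb Z$. Since
$$|e^{2im\theta}-1|=2|\sin m\theta|\le|2m|\,|\sin\theta|,$$
Parseval's identity gives
$$\int_0^\pi\big(g(k_{t+\theta})-g(k_t)\big)^2dt\le\sin^2\theta\int_0^\pi\big(n_t\cdot\nabla g(k_t)\big)^2dt.$$
Average over $(k,n,\theta)$. For each $t$, the pair $(k_t,n_t)$ has an invariant law, hence the law of $(k,n)$. Moreover $k_{t+\theta}=\cos\theta\,k_t+\sin\theta\,n_t$. This gives (iii). ∎

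## 3. Proof of Theorem 2

In this section, $\int$ without a differential means integration against $dv\,dv_*$, which is a constant multiple of $r^{d-1}dz\,dr\,dk$. By (1), we may exchange primed and unprimed quantities under $\int E$. In particular $\|Tf-T\tilde f\|_0\le2\|f-\tilde f\|_0$ for probability densities $f,\tilde f$.

We may assume $I(f)<\infty$. By density of $C_c^\infty$ in $H^1$ and lower semicontinuity of $I$, it suffices to treat $f=\psi^2$ with $\psi\in C_c^\infty$ and $\|\psi\|_{L^2}=1$. Set
$$g=\psi(v)\psi(v_*),\qquad w=g'-g,\qquad G=E\big[q\,g^2+p\,g'^2\big],$$
so that $Tf=\int G\,dv_*$. Both $g$ and $G$ are symmetric in $(v,v_*)$, that is, even in $k$. For any random vectors $U$ and $V$, Cauchy–Schwarz gives
$$\big|E[\,q\,g\,U+p\,g'\,V\,]\big|^2\le G\;E\big[\,q|U|^2+p|V|^2\,\big]. \tag{2}$$
We apply this to the three components of $D=(\nabla_z,\ r^{-1}\nabla_k,\ \partial_r)$. Note that for any function $H$,
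$$|\nabla_vH|^2+|\nabla_{v_*}H|^2=2|DH|^2. \tag{3}$$

**The variable $z$.** We have $\frac12\nabla_zG=E[q\,g\,\nabla_zg+p\,g'\,\nabla_zg']$. By (2) and (1),
$$\int\frac{|\nabla_zG|^2}{4G}\le\int|\nabla_zg|^2. \tag{4}$$

**The variable $k$.** By Lemma 3(i), $\frac12\nabla_kG=E[q\,g\,\nabla_kg+p\,g'\,Y]$. By (2) and Lemma 3(ii),
$$\int\frac{|\nabla_kG|^2}{4r^2G}\le\int\frac{|\nabla_kg|^2}{r^2}-(d-2)J,\qquad\text{where }\ J=\lambda\int\frac{p}{r^2}|\nabla_kg|^2. \tag{5}$$

**The variable $r$.** Write a dot for $\partial_r$ and put $a=\gamma/(2r)$. Then $\dot p=2apq$, so $\frac12\dot G=E[qg\dot g+pg'\dot g'+apq(g'^2-g^2)]$. Since $g'^2-g^2=gw+g'w$, this becomes
$$\tfrac12\dot G=E\big[\,q\,g\,(\dot g+apw)+p\,g'\,(\dot g'+aqw)\,\big]. \tag{6}$$
Apply (2) and expand the squares, using $p+q=1$:
$$\frac{\dot G^2}{4G}\le E\big[\,q\,\dot g^2+p\,\dot g'^2+a^2pq\,w^2+2apq\,w\,(\dot g+\dot g')\,\big].$$
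The last term changes sign when $k$ and $\sigma$ are exchanged, so its integral vanishes. By (1), Lemma 3(iii) and $q\le1$,
$$\int\frac{\dot G^2}{4G}\le\int\dot g^2+\frac{\gamma^2}4J. \tag{7}$$

**Conclusion.** Since $\gamma^2/4\le d-2$, adding (4), (5) and (7) gives
$$\int\frac{|DG|^2}{G}\le4\int|Dg|^2.$$

There is no difficulty at $r=0$ or at infinity. All the functions above have bounded support, because collisions preserve $|v|^2+|v_*|^2$. Also $Dg$ is bounded and $|w|\le Cr$. So all the integrands are bounded, and so is $DG$ on $\{r>0\}$. Hence $G$ is Lipschitz with compact support.

It follows that $\nabla Tf=\int\nabla_vG\,dv_*$. By Cauchy–Schwarz in $v_*$, then symmetry and (3),
$$I(Tf)\le\int\frac{|\nabla_vG|^2}G=\int\frac{|DG|^2}G\le4\int|Dg|^2=4\int|\nabla_vg|^2=I(f).\qquad∎$$

## 4. Proof of Theorem 1

It remains to see that iterates of $T$ converge to solutions, which is routine. Since $I$ is homogeneous of degree one, we may rescale $f$ and $t$ so that $\int f_0=1$ and, in (a), $\int b\,d\sigma=1$. The cases $f_0=0$ and $b=0$ are trivial.

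By (1),
$$\int(Tf-f)\,\varphi\,dv=\iint p\,ff_*\,\big(E\varphi(v')-\varphi(v)\big). \tag{8}$$
Symmetrising in $(v,v_*)$ shows that $T$ preserves mass, momentum and energy.

Given a time step $h$ and a map $T$ depending on $h$, put $f_h(t)=T^{\lfloor t/h\rfloor}f_0$. Since $\gamma^2\le1\le4(d-2)$, Theorem 2 gives
$$I(f_h(t))\le I(f_0)\qquad\text{for all }t\ge0.$$

**Lemma 4.** *Let $0\le s_0<s$. Suppose that on each bounded time interval, uniformly in $h$,*
$$\|f_h(t)\|_s\le C,\qquad\Big|\int\big(f_h(t_1)-f_h(t_2)\big)\varphi\Big|\le C_\varphi\,(|t_1-t_2|+h)\quad\text{for all }\varphi\in C_c^\infty.$$
*Then, along a sequence $h\to0$, $f_h(t)\to f(t)$ in $L^1_{s_0}$ for every $t$. The limit belongs to $C([0,\infty);L^1_{s_0})$ and satisfies $I(f(t))\le I(f_0)$.*

*Proof.* A probability density satisfies $\|\nabla f\|_0\le I(f)^{1/2}$. By Rellich's theorem and lower semicontinuity, the densities with $I(f)\le I(f_0)$ and $\|f\|_s\le C$ form a compact subset of $L^1_{s_0}$. Choose a sequence $h\to0$ along which $f_h(t)$ converges at all rational times. The second hypothesis gives convergence at all times, and continuity of the limit, in the sense of distributions. On a compact set, convergence in distributions implies convergence in norm. ∎

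### (a) The Boltzmann equation

Take $\tau=h$, and let $\sigma$ have law $b(k\cdot\sigma)\,d\sigma$. Then $Tf=f+hQ_h(f)$, where $Q_h$ is $Q$ with $r^\gamma$ replaced by $r^\gamma/(1+hr^\gamma)$. Hence
$$f_h(t)=f_0+\int_0^{h\lfloor t/h\rfloor}Q_h(f_h). \tag{9}$$
Since $r^\gamma\le\langle v\rangle\langle v_*\rangle$, (1) gives
$$\|Q_h(f)-Q_h(\tilde f)\|_0\le2\big(\|f\|_1+\|\tilde f\|_1\big)\|f-\tilde f\|_1\qquad\text{for }f,\tilde f\in L^1_1. \tag{10}$$
Also, $Q_h(f)\to Q(f)$ in $L^1$ for each $f\in L^1_1$, by dominated convergence.

By (10) with $\tilde f=0$, the integrand in (9) is bounded in $L^1$. So Lemma 4 applies with $s=2$ and $s_0=1$, and (10) lets us pass to the limit in (9). The limit satisfies $f(t)=f_0+\int_0^tQ(f)$ and $I(f(t))\le I(f_0)$. It conserves mass and momentum. Its energy is at most that of $f_0$, by Fatou's lemma.

It is classical that the energy cannot decrease [MW]. Here is a short proof. For $\varphi=\min(|v|^2,R)$ we have $\varphi'+\varphi'_*\ge\min(|v|^2+|v_*|^2,R)$, and therefore
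$$\varphi'+\varphi'_*-\varphi-\varphi_*\ge-\min(|v|^2,|v_*|^2)\,\mathbf 1_{|v|^2+|v_*|^2>R}.$$
Testing the equation with $\varphi$ gives
$$\int f(t)\varphi-\int f_0\varphi\ge-\frac12\int_0^t\!\!\iint\langle v\rangle^2\langle v_*\rangle^2ff_*\,\mathbf 1_{|v|^2+|v_*|^2>R}.$$
The right side tends to $0$ as $R\to\infty$, by dominated convergence.

So $f$ conserves energy, and it is the solution of (B). By uniqueness we may restart the argument at any time, so $I(f(t))$ is nonincreasing. ∎

### (b) The Landau equation

We use the classical grazing limit (see [V2]). For $0<\varepsilon<1$, take
$$\theta=\tau=\varepsilon,\qquad h=\frac{\varepsilon^3}{8(d-1)}.$$
We may assume $2+\gamma<s\le4$.

*Consistency.* By (8), $\int(Tf-f)\varphi=h\iint ff_*\,L_h\varphi$, where $L_h\varphi=h^{-1}p\,\big(E\varphi(v')-\varphi(v)\big)$. We have
$$v'-v=\tfrac r2\big((\cos\varepsilon-1)\,k+\sin\varepsilon\;n\big).$$
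This vector has length at most $\varepsilon r/2$ and mean $-\frac{\varepsilon^2}4rk+O(\varepsilon^4r)$. Its second-moment matrix is $\frac{\varepsilon^2r^2}{4(d-1)}\Pi+O(\varepsilon^4r^2)$. For $\varphi\in C_c^\infty$, Taylor's formula therefore gives
$$L_h\varphi\to L\varphi\ \text{ pointwise},\qquad|L_h\varphi|\le C_\varphi\,r^\gamma(r+r^2)\le 2C_\varphi\,\langle v\rangle^{2+\gamma}\langle v_*\rangle^{2+\gamma}. \tag{11}$$

*Moments.* We need a crude estimate of Povzner type. Put $x=\langle v\rangle^2$, $y=\langle v_*\rangle^2$ and $m=s/2\in(1,2]$. Then $\langle v'\rangle^2=\bar x+Z$, where
$$\bar x=x\cos^2\tfrac\varepsilon2+y\sin^2\tfrac\varepsilon2\ \ge\ \tfrac x2,\qquad Z=r\,(v\cdot n)\sin\varepsilon.$$
Here $EZ=0$. Also $Z^2\le\varepsilon^2xy$, because $r|\Pi v|=|v\wedge v_*|\le|v||v_*|$.

For $t\ge-1$, Bernoulli's inequality gives $(1+t)^m\le(1+t)(1+(m-1)t)\le1+mt+t^2$. We take $t=Z/\bar x$ and then use convexity of the $m$-th power:
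$$E\langle v'\rangle^s\le\bar x^m+\bar x^{m-2}EZ^2\le x^m+(y^m-x^m)\sin^2\tfrac\varepsilon2+2\varepsilon^2x^{m-1}y.$$
The middle term is antisymmetric in $(v,v_*)$ and drops out of (8). Since $p\le\varepsilon(\langle v\rangle^\gamma+\langle v_*\rangle^\gamma)$,
$$\|Tf\|_s-\|f\|_s\le2\varepsilon^3\big(\|f\|_{s-2+\gamma}\|f\|_2+\|f\|_{s-2}\|f\|_{2+\gamma}\big)\le4\varepsilon^3\|f\|_2\|f\|_s.$$
Hence $\|f_h(t)\|_s\le e^{Ct}\|f_0\|_s$, with $C=32(d-1)\|f_0\|_2$.

*The limit.* We have
$$\int f_h(t)\varphi=\int f_0\varphi+\int_0^{h\lfloor t/h\rfloor}\!\!\iint f_h\,(f_h)_*\,L_h\varphi.$$
By (11) and the moment bound, Lemma 4 applies with $s_0=2+\gamma$. Convergence in $L^1_{2+\gamma}$ preserves mass, momentum and energy. Together with (11) and dominated convergence, it turns the last identity into (L). The limit satisfies $I(f(t))\le I(f_0)$ for all $t\ge0$. ∎

## References

[ABL] R. J. Alonso, V. Bagland, B. Lods, *Uniform estimates on the Fisher information for solutions to Boltzmann and Landau equations*, Kinet. Relat. Models 12 (2019); arXiv:1902.04286.

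[Bl] N. M. Blachman, *The convolution inequality for entropy powers*, IEEE Trans. Inform. Theory 11 (1965).

[CHZ] S. Chen, Y. C. Huang, J.-Y. Zhang, *On a pointwise inequality for even Legendre polynomials in high dimensional spheres*, arXiv:2410.20209.

[GS] N. Guillen, L. Silvestre, *The Landau equation does not blow up*, Acta Math. 234 (2025); arXiv:2311.09420.

[Im] C. Imbert, *Fisher information for solutions of the Boltzmann equation*, Journées Équations aux dérivées partielles (2025), Exposé II; arXiv:2509.03045.

[ISV] C. Imbert, L. Silvestre, C. Villani, *On the monotonicity of the Fisher information for the Boltzmann equation*, arXiv:2409.01183.

[LM] X. Lu, C. Mouhot, *On measure solutions of the Boltzmann equation, part I: moment production and stability estimates*, J. Differential Equations 252 (2012); arXiv:1102.0373.

[LPZ] S. Liu, H. Peng, J. Zou, *Boltzmann equations with dilatation and shear: global well-posedness and stability*, arXiv:2611.07340.

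[McK] H. P. McKean, *Speed of approach to equilibrium for Kac's caricature of a Maxwellian gas*, Arch. Rational Mech. Anal. 21 (1966).

[MW] S. Mischler, B. Wennberg, *On the spatially homogeneous Boltzmann equation*, Ann. Inst. H. Poincaré Anal. Non Linéaire 16 (1999).

[T] G. Toscani, *New a priori estimates for the spatially homogeneous Boltzmann equation*, Contin. Mech. Thermodyn. 4 (1992).

[V1] C. Villani, *Fisher information estimates for Boltzmann's collision operator*, J. Math. Pures Appl. 77 (1998).

[V2] C. Villani, *On a new class of weak solutions to the spatially homogeneous Boltzmann and Landau equations*, Arch. Rational Mech. Anal. 143 (1998).

[V3] C. Villani, *Fisher information in kinetic theory*, arXiv:2501.00925.
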